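# Exact exponents for self-avoiding walks on weakly diluted lattices above four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponents $\nu$ and $\chi$ of self-avoiding walks (SAW's) on a randomly diluted hypercubic lattice are determined rigorously for every dimension $d\ge5$ and all occupation probabilities $p<1$ close enough to 1. Their values are $\nu=1/2$ and $\chi=0$, in both the infinite cluster and the all cluster ensembles. The diffusion constant is that of the full lattice, and the quenched and annealed connective constants coincide. This establishes the weak disorder phase predicted by Le Doussal and Machta. The main step is an exponential tail bound for the number of sites shared by two independent SAW's. No such diffusive phase with bounded fluctuations exists for $d\le4$.

## I. INTRODUCTION

A flexible polymer inside a gel or a porous solid is commonly modeled by a SAW on a percolation cluster. Let the sites of $\mathbb Z^d$ be open independently with probability $p$. Let $Z_N$ count the SAW's $\omega=(\omega_0=0,\dots,\omega_N)$ that use only open sites. Angular brackets denote the uniform (*chain*) average over these walks.

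An overbar denotes the disorder average conditioned on an event $\mathcal E$. This event is $\{0\leftrightarrow\infty\}$ in the infinite cluster (IC) ensemble and $\{Z_N>0\}$ in the all cluster (AC) ensemble. With $R_N$ the Euclidean end-to-end distance, the exponents are defined by
$$\overline{\langle R_N^2\rangle}\approx N^{2\nu},\qquad \operatorname{var}[\ln Z_N]=\overline{(\ln Z_N)^2}-\big(\overline{\ln Z_N}\big)^2\approx N^{2\chi}.$$

Rintoul, Moon and Nakanishi [1] estimated both exponents for $d=2,3$ by enumerating walks of up to 30 steps, and concluded that dilution changes $\nu$ even above the percolation threshold $p_c$. Enumerations at $p_c$ have since reached $10^4$ steps [2]. Le Doussal and Machta [3] predicted that any dilution matters for $d=2,3$, whereas weak dilution is irrelevant for $d>4$.

Rigorous work has concentrated on the growth rate of $Z_N$ [4–6]. Let $\mu$ be the connective constant of $\mathbb Z^d$. For bond dilution, Lacoin proved $\limsup Z_N^{1/N}<p\mu$ for $d=2$ [4], and for large $d$ with $p$ near $p_c$ [5]. He posed the existence of a weak disorder phase for $d>4$ as a conjecture. To our knowledge it has remained open, and neither exponent has been determined rigorously for any $d\ge2$ and $p_c<p<1$.

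The aim of this work is to prove that conjecture and to obtain both exponents. The number $I$ of sites shared by two independent full lattice SAW's controls the problem, since $\mathbb E Z_N^2/(\mathbb E Z_N)^2=E\,p^{-I}$. For simple random walks in $d\ge5$, the tail of $I$ is only of order $\exp(-ck^{1-2/d})$ [7,8], so the corresponding moment diverges for every $p<1$. Comparison with random walk is therefore not enough, and the self-repulsion must be used.

Section II develops the method, which ends in an exponential bound on $I$. Section III states and proves the results for $\chi$ and $\nu$. Section IV compares them with earlier work, and Section V gives conclusions.

## II. ANALYTICAL METHOD

In this section $d\ge5$, and $C,c$ are positive constants that depend only on $d$ and may change from line to line. We write $|x|$ for the maximum norm and $\Lambda_t=\{x:|x|\le t\}$. The inner product and norm of $\ell^2(\mathbb Z^d)$ are $(f,g)$ and $\|f\|$. The letter $r$ always runs over $1,2,4,\dots$.

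### A. Walks on the full lattice

Let $c_n$ count the $n$-step SAW's from $0$, and $c_n(x)$ those ending at $x$. Let $P_N$, with expectation $E_N$, be the uniform law on $N$-step SAW's. Put
$$G(x)=\sum_{m\ge0}c_m(x)\mu^{-m},\qquad G_n(x)=\sum_{m\le n}c_m(x)\mu^{-m}.$$
We use the following known estimates:
$$\mu^n\le c_n\le C_0\mu^n,\qquad c(1+|x|)^{2-d}\le G(x)\le C(1+|x|)^{2-d},\tag{1}$$
$$G_n(x)\le CG(x)e^{-c|x|/\sqrt n}\qquad(n\ge1).\tag{2}$$
The bounds (1) are due to Hara and Slade [9] and Hara [10]. Liu [11] proved that $\sum_mc_m(x)z^m\le C(1+|x|)^{2-d}e^{-c|x|/\xi(z)}$ for $z<1/\mu$, where the correlation length satisfies $\xi(z)\sim\text{const}\,(1-\mu z)^{-1/2}$ [9]. Taking $z=\mu^{-1}e^{-1/n}$ gives (2). Note that $B=\|G\|^2$ is finite.

Cutting a walk at its visits to $u_1,\dots,u_k$ gives, with $u_0=0$,
$$P_N(\omega\text{ visits }u_1,\dots,u_k\text{ in this order})\le C_0\prod_{i=1}^kG(u_i-u_{i-1}).\tag{3}$$
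Since $\sum_n(n+1)c_n(x)\mu^{-n}\le G*G(x)\le B$, we also have
$$P_N(\omega_n=x\text{ for some }n>T)\le C_0B/T.\tag{4}$$
Finally, cut the first $n$ steps at a time $m$. If $|\omega_n|>s\sqrt n$, one of the two parts has displacement above $s\sqrt n/2$. Averaging over $0\le m\le n$ gives
$$P_N(|\omega_n|>s\sqrt n)\le\frac Cn\sum_{|x|>s\sqrt n/2}G_n(x)\le Ce^{-cs}.\tag{5}$$

### B. Links and screening

A *link* from $u$ to $v$ is a random SAW $X$ from $u$ to $v$ with law $P_{uv}(\gamma)=\mu^{-|\gamma|}/G(v-u)$, where $|\gamma|$ is the number of steps. By (1),
$$P_{uv}(y\in X)\le\kappa_{uv}(y):=\frac{G(y-u)G(v-y)}{G(v-u)}\le C\,G(y-w),\tag{6}$$
where $w$ is whichever of $u,v$ is nearer to $y$.

**Lemma 1.** *Let $X,X'$ be independent links with kernels $\kappa,\kappa'$, and let $I=|X\cap X'|$. Then*
$$E[I;\,I>K]\le Ce^{-c\sqrt K}(\kappa,\kappa').$$

*Proof.* Insert distinct sites $y_1,\dots,y_q$ one at a time into the order of visits, using (6) at each insertion. The probability that $X$ contains them all is at most
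$$\prod_{j=1}^qC\Big[G(y_j-u)+G(y_j-v)+\sum_{i<j}G(y_j-y_i)\Big].$$
As a function of $y_j$, the $j$th factor has norm at most $Cj$. Multiply by the same bound for $X'$ and sum over $y_q,\dots,y_1$ in turn. Cauchy–Schwarz gives $E[I(I-1)\cdots(I-q+1)]\le C^qq!^2$. Taking $q=\lfloor c\sqrt K\rfloor$ yields $P(I>K)\le Ce^{-c\sqrt K}$, uniformly in the four endpoints.

Now $E[I;I>K]=\sum_yP(y\in X\cap X',\,I>K)$. Cut both links at $y$ and drop the avoidance between their two halves. The summand is then at most $\kappa(y)\kappa'(y)$ times the probability that one of four pairs of independent links shares more than $K/4$ sites. ∎

For $0\le f\in\ell^2$ define
$$f_r^*(u)=\sup_{L\ge r}L^{-d}\!\!\sum_{|y-u|<L}\!\!f(y),\qquad a_f(u,R)=\sum_{r\le\max(R,1)}r^2f_r^*(u),$$
$$\Delta_f(u,v)=a_f(u,|u-v|)+a_f(v,|u-v|),\qquad G^f(u,x)=\frac{G(x-u)}{[1+a_f(u,|x-u|)]^2}.$$
Roughly, $\Delta_f(u,v)$ is the amount of $f$ that a link from $u$ to $v$ encounters, and $G^f$ is a propagator screened by $f$.

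The Hardy–Littlewood maximal inequality gives $\|f_1^*\|\le C\|f\|$. Directly from the definitions, $f_r^*$ is nonincreasing in $r$, and
$$a_f(u,2R)\le5a_f(u,R),\qquad f_r^*(u)\le2^df_r^*(y)\ \text{ if }|u-y|\le r.\tag{7}$$

**Lemma 2.** *In (b)–(d), let $u,v,x$ be distinct sites.*

*(a) $\sum_yG^f(u,y)f(y)\le C$.*

*(b) $\Delta_f(u,v)\le C\max\{\Delta_f(u,x),\Delta_f(x,v)\}$.*

*(c) $(f,\kappa_{uv})\le C\Delta_f(u,v)$.*

*(d) Let $s\ge1$, let $Q\le2e^{58s}P_{uv}$ be a probability measure, and put $\rho(y)=Q(y\in X)$. Then $\Delta_f(u,v)\le Cs^2(f_1^*,\rho)$.*

*Proof.* Put $R=|u-v|$ and $b_r=r^2f_r^*(u)$. Including $y=u$ in the shell $r=1$, we have
$$\sum_{r\le|y-u|<2r}G(y-u)f(y)\le Cb_r.\tag{8}$$

(a) By (8), the sum is at most $C\sum_rb_r(1+\sum_{r'\le r}b_{r'})^{-2}\le C\int_0^\infty(1+t)^{-2}dt$.

(b) Let $R_1=|u-x|$ and $R_*=\max(|u-x|,|x-v|)\ge R/2$. By (7),
$$a_f(u,R)\le5a_f(u,R_*)\le5\,[a_f(u,R_1)+2^da_f(x,R_*)].$$
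Both $a_f(u,R_1)$ and $a_f(x,R_*)$ are at most the stated maximum. The same argument applies at $v$.

(c) By (6)–(8), the sites at distance less than $2R$ from $u$ or $v$ contribute at most $C\Delta_f(u,v)$. Elsewhere $\kappa_{uv}(y)\le CR^{d-2}|y-u|^{4-2d}$. Since $d>4$, those sites contribute at most
$$CR^{d-2}\sum_{r\ge R}r^{4-d}f_r^*(u)\le Ca_f(u,R).$$

(d) Let $\lambda$ be a power of two. For $\lambda\le r\le R$ put $n=(r/\lambda)^2$. Call a time $t\in[n,2n)$ *bad* if $X$ has fewer than $t$ steps or if $|X_t-u|>r$. By (2) and (6), the $P_{uv}$-expected number of bad times is at most
$$Cne^{-cR/\sqrt n}+C\sum_{|y-u|>r}e^{-c|y-u|/\sqrt n}\kappa_{uv}(y)\le Cne^{-c\lambda}.$$
Here we used $\sup_w\sum_ye^{-c|y|/\sqrt n}G(y-w)\le Cn$.

Choose $\lambda\le Cs$ large enough that the $Q$-expected number is at most $n/2$. At each time in the window that is not bad, (7) gives $f_1^*(X_t)\ge2^{-d}f_r^*(u)$. The windows for different $r$ are disjoint, so
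$$\sum_{\lambda\le r\le R}b_r\le C\lambda^2(f_1^*,\rho).$$
Since $\rho(u)=1$, we also have $\sum_{r<\lambda}b_r\le\lambda^2f_1^*(u)\le\lambda^2(f_1^*,\rho)$. Reversing the link gives the same bounds at $v$. ∎

### C. Cost of mutual avoidance

We now show that many links which all encounter much of $f$ are unlikely to be disjoint. The first step of the proof is the conditioning ("pinning") argument of information theory [12], which Kozma and Samotij [13] applied to lower tail probabilities.

**Lemma 3.** *Let $X_1,\dots,X_m$ be independent links, each with distinct endpoints $u_i,v_i$ satisfying $\Delta_f(u_i,v_i)\ge\alpha>0$. Let $e^{-H}$ be the probability that they are pairwise disjoint. Then*
$$s:=1+H/m\ \ge\ c\,\big(\alpha^2m/\|f\|^2\big)^{1/7}.$$

*Proof.* We may assume $H<\infty$. Write $P_i$ and $\kappa_i$ for the law and kernel of $X_i$, and $\mathcal H$ for relative entropy.

*Step 1.* We find a set $J$ of at least $m/2$ indices and laws $Q_i$ such that
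$$\sum_{i\in J}\mathcal H(Q_i|P_i)+\sum_{i\ne l\in J}q_{il}\le7H,\qquad q_{il}=(Q_i\otimes Q_l)(X\cap X'\ne\emptyset).\tag{9}$$
For $m=1$ take $Q_1=P_1$. Otherwise, condition the links to be disjoint and reveal them in a uniformly random order. Let $h_t$ be the expected relative entropy of the $(t+1)$st link, given the first $t$, with respect to its original law.

The chain rule gives $\sum_{t<m}h_t=H$. It also identifies $h_{t+1}-h_t\ge0$ as the mean conditional mutual information of two unrevealed links, given the first $t$. Hence $h_t\le H/(m-t)$, and some $t<\lfloor m/2\rfloor$ has $h_{t+1}-h_t\le6H/m^2$.

For this $t$, let $J$ be the unrevealed indices and $Q_i$ their conditional marginals. The conditional joint law of $X_i,X_l$ is supported on disjoint pairs. Their mutual information is therefore at least $-\ln(1-q_{il})\ge q_{il}$. The left side of (9) thus has expectation at most $H+6H$, so (9) holds for some outcome.

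*Step 2.* By (9), the set $J'$ of indices in $J$ with $\mathcal H(Q_i|P_i)\le28s$ has at least $m/4$ elements. For these indices $E_{Q_i}\ln^+(dQ_i/dP_i)\le29s$. Conditioning $Q_i$ on $\{dQ_i/dP_i\le e^{58s}\}$ therefore gives a law $Q_i'$ with
$$Q_i'\le2Q_i,\qquad Q_i'\le2e^{58s}P_i.$$
Put $\rho(y)=\sum_{i\in J'}Q_i'(y\in X)$ and $\kappa=\sum_{i\in J'}\kappa_i$. Both lie in $\ell^2$. Lemma 2(d) and the maximal inequality give, for every $0\le g\in\ell^2$,
$$\sum_{i\in J'}\Delta_g(u_i,v_i)\le Cs^2\|g\|\,\|\rho\|.\tag{10}$$
Taking $g=\kappa$ and using Lemma 2(c), we obtain $\|\kappa\|\le Cs^2\|\rho\|$.

*Step 3.* Split according to whether $I\le K$. By (9) and Lemma 1,
$$\|\rho\|^2=\sum_{i,l\in J'}E_{Q_i'\otimes Q_l'}I\le K(m+28H)+Ce^{116s-c\sqrt K}\|\kappa\|^2.$$
If $K$ is a large constant times $s^2$, the last term is at most $\|\rho\|^2/2$. Thus $\|\rho\|^2\le Cms^3$. Now (10) with $g=f$ gives $\alpha m/4\le Cs^{7/2}\|f\|\sqrt m$, as claimed. ∎

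This improves on (3).

**Lemma 4.** *For every $C_1$ there are $C,c_0>0$ with the following property. If $u_0=0,u_1,\dots,u_k$ are distinct, $\|f\|^2\le C_1(k+1)$, and $\Delta_i=\Delta_f(u_{i-1},u_i)$, then*
$$P_N(\omega\text{ visits }u_1,\dots,u_k\text{ in this order})\le C^k\prod_{i=1}^kG(u_i-u_{i-1})\,e^{-c_0\Delta_i^{1/7}}.$$

*Proof.* In deriving (3), keep the condition that segments whose indices have the same parity are disjoint. This multiplies the bound by the probability of that condition for independent links.

Group the links by parity and by the integer $l\ge0$ with $2^l\le\Delta_i<2^{l+1}$. The links with $\Delta_i<1$, together with the groups having fewer than $k2^{-l}$ members, contribute at most $Ck$ to $\sum_i\Delta_i^{1/7}$. By Lemma 3, a group with $m\ge k2^{-l}$ members is disjoint with probability at most $\exp(m-cm2^{l/7})$. Different groups are independent, so these bounds multiply. ∎

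### D. Overlap of two walks

**Theorem 1.** *For $d\ge5$ there is $C_*$ such that, for all $N$ and $k$,*
$$\sum_{A\subset\mathbb Z^d,\ |A|=k}P_N(A\subset\omega)^2\le C_*^k.\tag{11}$$
*Consequently, the number $I$ of sites shared by two independent $N$-step SAW's, with arbitrary starting points, satisfies $E(1+\epsilon)^I\le(1-C_*\epsilon)^{-1}$ for $0\le\epsilon<1/C_*$.*

*Proof.* By Cauchy–Schwarz, $E\binom Ik$ is at most the sum in (11), so the second statement follows from the first. The origin always belongs to $\omega$, so it suffices to treat sets $A\not\ni0$ with $k\ge1$.

*Step 1: the screening function.* Label $A$ as $x_1,\dots,x_k$, and put $x_0=0$. Define
$$f_{-1}=0,\qquad f_j=f_{j-1}+G^{f_{j-1}}(x_j,\cdot).$$
Then $f_j$ depends only on $x_0,\dots,x_j$. By Lemma 2(a), $\|f_j\|^2\le\|f_{j-1}\|^2+2C+B$, so
$$\|f_j\|^2\le C_1(j+1).\tag{12}$$
Put $f=f_k$. Since $f\ge f_{i-1}$, we have $G^f\le G^{f_{i-1}}$, and hence
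$$\sum_{i<j}G^f(x_i,x_j)\le f_{j-1}(x_j).\tag{13}$$

*Step 2: encoding the order of visits.* Let $\sigma=(u_1,\dots,u_k)$ be an order in which the walk may visit $A$, and let $u_0=0$. Build $\sigma$ by inserting $x_1,x_2,\dots$ in turn.

When $x_j$ is inserted, it has two neighbors in the list, or one if it comes last. Call the spatially nearer one its *parent* $x_{\pi(j)}$, breaking ties in a fixed way. The parents, together with the side on which each insertion occurs, determine $\sigma$. By (6),
$$\prod_iG(u_i-u_{i-1})\le C^k\prod_jG(x_j-x_{\pi(j)}).\tag{14}$$

Let $\ell_j$ be the distance between the positions of $x_j$ and its parent in the final list. If $\ell_j>n$, then the $n$ entries on one side of $x_j$ all carry larger labels. For fixed $\sigma$ and a uniformly random labeling, this has probability at most $2/(n+1)$ at each position. Thus $E\sum_j\ln\ell_j\le C_2k$. Call $\sigma$ *balanced* for a labeling if $\sum_j\ln\ell_j\le2C_2k$. By Markov's inequality, every $\sigma$ is balanced for at least half of the labelings.

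*Step 3: converting the cost into screening.* Suppose $x_j=u_i$. Applying Lemma 2(b) by repeated bisection gives
$$\Delta_f(x_{\pi(j)},x_j)\le C\ell_j^C\max_{|n-i|\le\ell_j}\Delta_n\le C\ell_j^{C}S_i^7,\qquad S_i=\sum_{n=1}^k\frac{\Delta_n^{1/7}}{(1+|n-i|)^2}.$$
We have $\sum_iS_i\le3\sum_n\Delta_n^{1/7}$ and $(1+S)^{14}\le Ce^{c_0S/3}$. For balanced $\sigma$ it follows that
$$\prod_j[1+\Delta_f(x_{\pi(j)},x_j)]^2\le C^k\exp\Big(c_0\sum_n\Delta_n^{1/7}\Big).$$
Combine this with (14) and Lemma 4, which applies by (12). The probability of visiting $A$ in a balanced order $\sigma$ is then at most $C^k\prod_jG^f(x_{\pi(j)},x_j)$.

Now sum over parents and sides using (13), and average over labelings:
$$P_N(A\subset\omega)\le\frac{C^k}{k!}\sum_{\text{labelings}}\ \prod_{j=1}^kf_{j-1}(x_j).$$

*Step 4: summation.* Square this bound, apply Jensen's inequality to the average, and sum over $A$:
$$\sum_AP_N(A\subset\omega)^2\le\frac{C^{2k}}{k!}\sum_{x_1,\dots,x_k}\prod_{j=1}^kf_{j-1}(x_j)^2\le\frac{C^{2k}}{k!}\prod_{j=1}^kC_1j=(C^2C_1)^k.$$
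In the second inequality we summed over $x_k,\dots,x_1$ in turn, using (12). ∎

## III. RESULTS FOR THE DILUTED LATTICE

We write $\mathbb P,\mathbb E$ for the unconditioned disorder, and constants may now depend on $p$. Put
$$W_N=\frac{Z_N}{\mathbb EZ_N}=\frac{Z_N}{p^{N+1}c_N}.$$
Let $\omega^{(N)}(t)=N^{-1/2}\omega_{Nt}$ for $0\le t\le1$, interpolated linearly. For $d\ge5$, this path converges in law under $P_N$ to a Brownian motion $\beta$, whose mean-square displacement at time 1 is a constant $D>0$ [9].

**Theorem 2.** *For every $d\ge5$ there is $p_0<1$ such that the following hold for $p_0<p<1$, in both ensembles.*

*(i) $W_N$ converges in $L^2$ to a limit $W$. Almost surely on $\{0\leftrightarrow\infty\}$, we have $W>0$ and $\lim_NZ_N^{1/N}=p\mu$.*

*(ii) $\operatorname{var}[\ln Z_N]$ converges to a limit in $(0,\infty)$, the same in both ensembles. Thus $\chi=0$.*

*(iii) For every bounded Lipschitz function $F$ on $C([0,1],\mathbb R^d)$, $\langle F(\omega^{(N)})\rangle\to EF(\beta)$ in probability.*

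*(iv) $\overline{\langle R_N^2\rangle}/N\to D$. Thus $\nu=1/2$. Moreover $\overline{\langle|\omega_n|^2\rangle}\le Cn$ for all $n\le N$.*

Sections III A–C contain the proof. Let $\eta_x$ be the indicator that $x$ is open, and put $\Xi(\omega)=\prod_{x\in\omega}(\eta_x/p)$, so that $W_N=E_N\Xi$. Set $q=12d$. Choose $p_0\ge1/2$ above the percolation threshold of a half-space, and so close to 1 that
$$C_*\big(p_0^{-q(q-1)}-1\big)\le\tfrac12.\tag{15}$$

### A. Lower tail of $Z_N$

**Lemma 5.** *For all $N\ge1$ and $u\ge1$, $\ \mathbb P(Z_N>0,\ W_N<e^{-u})\le Cu^{-3}$.*

*Proof.* It suffices to show that $\mathbb P(Z_N>0,\,W_N<e^{-Ct^d})\le Ct^{-3d}$ for integers $t\ge1$. If $|\Lambda_t|>N$, the event is empty for large $C$, because $Z_N>0$ implies $W_N\ge(2d)^{-N}$. So assume $|\Lambda_t|\le N$. Then $Z_N>0$ forces the cluster of the origin to leave $\Lambda_t$.

Put $T=\lceil2C_0B|\Lambda_{3t}|\rceil$. Let $P'$ be the law of a uniform $(N+T)$-step SAW started at a uniform point of $\Lambda_t$. Let $\Omega$ be the event that it avoids $\Lambda_{3t}$ after time $T$, and put $S=E'[1_\Omega\Xi]$. By (4), $\mathbb ES\ge1/2$.

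For independent walks $\omega^1,\dots,\omega^q$ with law $P'$,
$$\mathbb E(S-\mathbb ES)^q=E'\Big[\prod_i1_\Omega(\omega^i)\ \mathbb E\prod_i\big(\Xi(\omega^i)-1\big)\Big].$$
The inner expectation vanishes unless every walk meets another one. Its modulus is at most $2^q\prod_{i<l}p^{-|\omega^i\cap\omega^l|}$. This quantity has bounded second moment, by Hölder's inequality, Theorem 1 and (15).

If every walk meets another, their intersection graph has a spanning forest of stars with at least $q/2$ edges. Let $\varphi(x)=P'(x\in\omega)$. By (3), a given star with $m$ edges occurs with probability at most
$$E'\Big(\sum_{x\in\omega}\varphi(x)\Big)^m\le C_0\,m!\,\|G*\varphi\|_\infty^m.$$
Since $\varphi\le C_0\,G*1_{\Lambda_t}/|\Lambda_t|$, (1) gives $\|G*\varphi\|_\infty\le Ct^{4-d}\le C/t$. Disjoint stars are independent, so every walk meets another with probability at most $Ct^{-q/2}$. The Cauchy–Schwarz and Markov inequalities now give
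$$\mathbb P(S<1/4)\le Ct^{-q/4}=Ct^{-3d}.$$

We also use local uniqueness in supercritical percolation [14]: except with probability $Ce^{-ct}$, the configuration in $\Lambda_{3t}$ has at most one open cluster of diameter at least $t$. Assume this holds, together with $S\ge1/4$ and $Z_N>0$.

Some $y\in\Lambda_t$ is then the starting point of at least $\frac14p^{N+T+1}c_{N+T}$ open walks in $\Omega$. These walks leave $\Lambda_{3t}$, so an open SAW $\gamma\subset\Lambda_{3t}$ joins $0$ to $y$. For each such walk $\omega$, follow $\gamma$ until it first meets $\omega$, and then follow $\omega$ onward. The meeting occurs within the first $T$ steps of both paths. The result is therefore an open SAW of at least $N$ steps, which we truncate to $N$ steps.

The truncated walk and the two meeting times determine all but at most $2T$ steps of $\omega$. Hence
$$Z_N\ge\frac{p^{N+T+1}c_{N+T}}{4(T+1)^2(2d)^{2T}}.$$
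By (1), this gives $W_N\ge e^{-Ct^d}$. ∎

### B. Results for $\chi$

We follow the second moment approach developed for directed polymers [15]. For $F$ as in (iii),
$$W_N[F]:=E_N[F(\omega^{(N)})\,\Xi]=\sum_AE_N[F(\omega^{(N)});A\subset\omega]\prod_{x\in A}\Big(\frac{\eta_x}p-1\Big).$$
The products are orthogonal, with squared norms $(1/p-1)^{|A|}$. By (11) and (15), the terms with $|A|=k$ have total squared norm at most $2^{-k}\|F\|_\infty^2$.

The Appendix shows that each coefficient tends to $P_\infty(A\subset\omega)\,EF(\beta)$, where $P_\infty$ is the law of the infinite SAW. For fixed $k$, (3) bounds the coefficients by a square summable function of $A$ that does not depend on $N$. Dominated convergence gives
$$W_N[F]\to W\cdot EF(\beta)\quad\text{in }L^2,\tag{16}$$
where $W$ is the limit for $F=1$.

Lemma 5 shows that $W>0$ almost surely on $\{0\leftrightarrow\infty\}$. Together with $\mathbb P(W_N>e^u)\le e^{-u}$, it also gives
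$$\mathbb P(Z_N>0,\ |\ln W_N|>u)\le Cu^{-3}.\tag{17}$$
Taking $u=\sqrt N$ and applying the Borel–Cantelli lemma proves (i).

The events $\{Z_N>0\}$ decrease to $\{0\leftrightarrow\infty\}$, and (17) makes $1_{\mathcal E}(\ln W_N)^2$ uniformly integrable. In both ensembles, therefore,
$$\operatorname{var}[\ln Z_N]\to\operatorname{var}[\ln W\mid0\leftrightarrow\infty]<\infty.$$

To see that the limit is positive, condition on $0,e_1,\dots,ne_1$ being open and on all other neighbors of $0,\dots,(n-1)e_1$ being closed. Every long open walk must start along this corridor. The conditional mean of $W$ is thus at most $C(p\mu)^{-n}$, and $p\mu>1$. Percolation in the half-space beyond the corridor keeps the conditional probability of $0\leftrightarrow\infty$ bounded below. Hence $W$ takes arbitrarily small positive values on that event, and is not constant there. This proves (ii).

### C. Results for $\nu$

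Since $\langle F(\omega^{(N)})\rangle=W_N[F]/W_N$, statement (iii) follows from (16) and the positivity of $W$.

For (iv), let $c$ be the constant in (5), and split according to whether $W_N<e^{-cs/2}$. For $s\ge1$ and $1\le n\le N$, Lemma 5 gives
$$\overline{\langle1_{|\omega_n|>s\sqrt n}\rangle}\le Cs^{-3}+Ce^{cs/2}P_N(|\omega_n|>s\sqrt n)\le Cs^{-3}.$$
Thus $|\omega_n|^2/n$ is uniformly integrable under the combined walk and disorder average. This proves the bound at intermediate times. Together with (iii), it gives $\overline{\langle R_N^2\rangle}/N\to D$. The proof of Theorem 2 is complete. ∎

### D. Results for $d\le4$

The next bound adapts the variance arguments of Wehr and Aizenman and of Newman and Piza [16]. For the $N$-step chain, put $L_n^2=\max_{m\le n}\overline{\langle|\omega_m|^2\rangle}$.

**Theorem 3.** *For $d\ge2$ and $p_c<p<1$, in both ensembles,*
$$1+\operatorname{var}[\ln Z_N]\ge c\sum_{r\le N}\frac{r^2}{L_r^d},\tag{18}$$
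*where $r$ runs over powers of two. In particular, $1+\operatorname{var}[\ln Z_N]\ge c\ln N$ for $d=2$. For $d\le4$, statements (ii) and (iv) of Theorem 2 cannot both hold.*

*Proof.* Let $M=\overline{\ln Z_N}$ and $\tau^2=\operatorname{var}[\ln Z_N]$. Define
$$Y=1_{\mathcal E}\,(\ln Z_N-M+2\tau+1)^+.$$
This is an increasing function of $\eta$, and $\mathbb EY^2\le C(1+\tau^2)$. By Chebyshev's inequality, $\mathbb P(Y\ge1\mid\mathcal E)\ge3/4$.

Closing a site $x$ multiplies $Z_N$ by $1-\langle1_{x\in\omega}\rangle$. On $\{Y\ge1\}$ it therefore lowers $Y$ by at least $\langle1_{x\in\omega}\rangle$, whether or not it destroys $\mathcal E$. Hence
$$\mathbb E[Y(\eta_x-p)]\ge(1-p)\rho(x),\qquad\rho(x)=\mathbb E\big[\langle1_{x\in\omega}\rangle;\,Y\ge1\big].$$
Bessel's inequality gives $\|\rho\|^2\le C(1+\tau^2)$.

Let $\rho_r$ be the contribution to $\rho$ from the times in $(r/2,r]$. By Markov's inequality, $\rho_r$ has mass at least $\mathbb P(0\leftrightarrow\infty)\,r/4$ in $\Lambda_{2L_r}$. Thus $\|\rho_r\|^2\ge cr^2/L_r^d$. The $\rho_r$ are nonnegative, so $\|\rho\|^2\ge\sum_r\|\rho_r\|^2$, which proves (18).

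For $d=2$, use $L_r\le r$. For $d\le4$, statement (iv) would give $L_r^2\le Cr$. In either case every term of (18) is bounded below by a positive constant. ∎

## IV. DISCUSSION

### A. Growth rate of $Z_N$

References [4,5] concern bond dilution, and the proof of Theorem 2 applies to that case as well. The products in $\Xi$ then run over edges, and two walks share no more edges than sites, so Theorem 1 supplies the same moment bounds.

Theorem 2(i) thus proves Lacoin's weak disorder conjecture for every $d>4$. Combined with [5], it shows that for large $d$ a transition between strong and weak disorder occurs strictly inside $(p_c,1)$. In the regime of Theorem 2, it also establishes the existence of $\lim Z_N^{1/N}$, which was conjectured in [4].

### B. Exponents $\nu$ and $\chi$

For chain averages above $p_c$, Ref. [1] reported $(\nu,\chi)\approx(0.77,0.47)$ in $d=2$ and $(0.65,0.27)$ in $d=3$. It also raised the possibility that $\operatorname{var}[\ln Z_N]$ does not follow a power law at larger $p$. We have shown that the variance saturates at weak dilution for $d\ge5$, and that it diverges for every $p_c<p<1$ when $d=2$.

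If $L_N$ scales with the same exponent as the end-to-end distance, then (18) gives $\chi\ge1-d\nu/2$. Both pairs of estimates satisfy this inequality.

### C. Comparison with theoretical predictions

The Harris criterion, as applied in [3,4], places the boundary for the relevance of weak disorder at $d=4$. Theorems 2 and 3 agree with this. The values $\nu=1/2$ and $\chi=0$ also satisfy Obukhov's relation $\chi=2\nu-1$, which was tested in [1].

The proof identifies an ingredient beyond power counting. Two simple random walks can share many sites cheaply by crowding into the same region. For SAW's, Lemma 4 charges an entropic cost for this crowding. The resulting screening makes $\|f_j\|^2$ grow linearly in $j$, where the unscreened bound is quadratic, and this removes the extra factorial from the moments of $I$.

## V. CONCLUSIONS

For $d\ge5$ and weak dilution, chain averaged SAW's have $\nu=1/2$ and $\chi=0$ in both ensembles. Their scaling limit and diffusion constant are those of the full lattice, and their connective constant is $p\mu$. This combination of diffusive scaling and bounded fluctuations is impossible for $d\le4$.

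The threshold $p_0$ is not explicit, and kinetic averaging has not been treated. The exact exponents for $d\le4$, and those at $p_c$, are not determined here.

## APPENDIX: DECOUPLING OF THE INITIAL SEGMENT

We use two further results for $d\ge5$.

- Initial segments of the walk converge in law as $N\to\infty$, which defines the infinite SAW $P_\infty$ [9,17].
- Two infinite SAW's, conditioned on initial segments of equal length and positive probability, can be coupled so that almost surely their steps agree from some time on [18].

We deduce that, for finite $A$ and bounded Lipschitz $F$,
$$E_N[F(\omega^{(N)});A\subset\omega]\to P_\infty(A\subset\omega)\,EF(\beta).$$

The bound (4) passes to $P_\infty$. It therefore suffices to prove this with $\{A\subset\omega\}$ replaced by the event $\zeta$ that the walk begins with a given segment. For $m$ larger than the length of that segment, put $\theta_m\omega=(\omega_{m+n}-\omega_m)_{n\ge0}$. Let $\delta_N(m)$ be the total variation norm of the signed measure
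$$P_N(\zeta,\ \theta_m\omega\in\cdot\,)-P_\infty(\zeta)\,P_N(\theta_m\omega\in\cdot\,).$$
The coupling gives $\delta_\infty(m)\to0$ as $m\to\infty$.

For finite $N$, the mass assigned to an $(N-m)$-step SAW depends only on the set of sites it visits in $\Lambda_m$, since this set determines the admissible first $m$ steps. So $\delta_N(m)$ equals the norm of the measure induced on these finitely many sets. By (4) and the convergence of initial segments, the induced measure converges to its counterpart for $N=\infty$. Hence $\limsup_N\delta_N(m)\le\delta_\infty(m)$.

Finally, $F(\omega^{(N)})$ differs by $O(m/\sqrt N)$ from a function of $\theta_m\omega$, and $E_NF(\omega^{(N)})\to EF(\beta)$. Letting $N\to\infty$ and then $m\to\infty$ proves the claim.
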